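# SYMMETRIC TENSORS, CURRENT ALGEBRAS AND ELLIPTIC COHOMOLOGY

Claude

*Autonomous unpublished manuscript*

Table of contents:

1. Generators for algebras of symmetric tensors.
2. Current algebras and correspondences.
3. Elliptic cohomology of the Steinberg variety.
4. The image of a classical elliptic algebra.

Ginzburg, Kapranov and Vasserot [GKV] found links between three kinds of algebras:

**(i)** Enveloping algebras of current algebras, including the classical elliptic algebras.

**(ii)** Convolution algebras of finite correspondences between symmetric powers.

**(iii)** Equivariant elliptic cohomology of the Steinberg variety of $n$-step flags.

They single out two main results. Their Theorem 3.5 maps (i) to (ii), and its companion, Proposition 3.6, says that the map is onto. Their Theorem 5.13 concerns the image of a classical elliptic algebra in (iii). It rests on their Theorem 4.3, which identifies (ii) with (iii).

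The hardest step in [GKV] is surjectivity. Following [BLM], it is obtained from a multiplication rule indexed by three-dimensional arrays, by extracting leading terms for the Bruhat order. Related arguments appear in [V] and [Sch] for $K$-theory, and in [ZZ] for elliptic Hecke algebras.

This note gives shorter proofs. The starting point is that the correspondence in (ii) is a symmetric power, so its convolution algebra is an algebra of symmetric tensors. Theorem 3.5 of [GKV] then becomes the Leibniz rule, and Proposition 3.6 follows from Newton's identities. For Theorem 4.3, Gaussian elimination embeds (ii) in (iii), and one determinant shows that the embedding is onto. This works over any noetherian base. We need no multiplication rule, no leading terms, no compatibility of products with filtrations, and no localization theorem for singular correspondences.

One statement has to be changed. **Theorem 5.13 of [GKV] is false as printed**: its target is too large when $n,d\ge2$. In Section 4 we give a counterexample and determine the image exactly. The automorphy condition must be imposed in each of the $d$ variables separately. The other three results are proved in full.

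Several ingredients are old. Lemma 1.2 is the classical lemma behind Schur–Weyl duality, see [W] and [E, §5.18]. It is applied to polynomial currents in [KM, §2.2], which is the closest precedent we know for Section 2. Symmetric tensors of matrix algebras are the generalized Schur algebras of [EK]. Lemma 1.3 combines the usual big cell argument with generic elements in the style of [R]; similar generators occur in [Sch]. The filtration by orbits, the use of closed orbits and the appeal to compactness of the curve come from [GKV], see also [CG]. Absorbing Euler classes into the module is a familiar device, see for instance [MM, §1].

## 1. Generators for algebras of symmetric tensors.

**(1.1) Notation.** Fix $n,d\ge1$ and put $[n]=\{1,\dots,n\}$. For a module $B$ over a commutative ring $\Bbbk$, let $TS^dB=(B^{\otimes d})^{S_d}$. If $B$ is an associative algebra with unit, so is $TS^dB$. In this case let $b^{(k)}$ be the tensor with $b$ in place $k$ and $1$ elsewhere, and put
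$$\tau(b)=b^{(1)}+\dots+b^{(d)}.$$

**(1.2) Lemma.** *If $\Bbbk\supset\mathbf Q$, the elements $\tau(b)$ generate the algebra $TS^dB$.*

*Proof.* The tensors $b^{\otimes d}$ span $TS^dB$, by the polarization identity
$$\sum_{\sigma\in S_d}b_{\sigma(1)}\otimes\dots\otimes b_{\sigma(d)}=\sum_{I\subset[d]}(-1)^{d-|I|}\Big(\sum_{i\in I}b_i\Big)^{\otimes d}.$$
Now $b^{\otimes d}$ is the product of the commuting elements $b^{(1)},\dots,b^{(d)}$. By Newton's identities it is a polynomial in their power sums $\tau(b),\dots,\tau(b^d)$. ∎

The second lemma holds in every characteristic and is needed only for Section 3.

**(1.3) Lemma.** *Let $R$ be a flat commutative $\Bbbk$-algebra and $B={\rm Mat}_n(R)$. Let $B_{ij}\subset B$ consist of the matrices that vanish outside the diagonal and the position $(i,j)$. Then the subalgebras $TS^dB_{ij}$ with $|i-j|\le1$ generate $TS^dB$.*

*Proof.* Let $Q$ be the subalgebra they generate. Call $b\in B[[t_1,\dots,t_m]]$ *good* if all coefficients of the series $b^{\otimes d}$ lie in $Q$. Products of good matrices are good. Diagonal matrices and the elementary matrices $1+fe_{i,i\pm1}$ are good by definition. For distinct $i,j,l$, the group commutator of $1+fe_{ij}$ and $1+e_{jl}$ is $1+fe_{il}$. Hence all elementary matrices are good.

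By Gaussian elimination, a matrix with constant term $1$ is a product of elementary and diagonal matrices. So $1+\sum t_\alpha b_\alpha$ is good for any $b_1,\dots,b_m\in B$. Taking terms of degree $d$, we see that $Q$ contains all coefficients of $(\sum t_\alpha b_\alpha)^{\otimes d}$.

Such coefficients span $TS^d$ of any flat module. For a free module with basis $b_1,\dots,b_m$, they are the orbit sums of basis tensors. A flat module is a filtered colimit of finite free ones (Lazard's theorem), and $TS^d$ commutes with filtered colimits. ∎

## 2. Current algebras and correspondences.

**(2.1) The convolution algebra.** Let $X$ be a smooth irreducible complex variety of positive dimension. We assume that any $d$ points lie in an affine open set, so that the quotient $\pi:X^d\to X^{(d)}=X^d/S_d$ is a variety. A subscript $\circ$ denotes the locus of $d$ distinct points. For a vector bundle $\mathcal F$ on $X$, put
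$$\mathcal F^{(\oplus d)}=\Big(\pi_*\bigoplus_k{\rm pr}_k^*\mathcal F\Big)^{S_d},\qquad \mathcal F^{(\otimes d)}=\big(\pi_*\mathcal F^{\boxtimes d}\big)^{S_d}.$$

Let $q:Y\to X$ be a finite unramified covering, possibly disconnected, and let $\mathcal L$ be a line bundle on $Y$. Put
$$\mathcal M=q_*\mathcal L,\qquad\mathcal G=\mathcal End\,\mathcal M,\qquad\mathcal V=\mathcal L^{(\otimes d)},\qquad\mathcal W=\mathcal M^{(\otimes d)}.$$
Since $\mathcal L$ is trivial near any $d$ points, $\mathcal V$ is a line bundle on $Y^{(d)}$ with pullback $\mathcal L^{\boxtimes d}$. Its direct image on $X^{(d)}$ is $\mathcal W$. The sheaf of Lie algebras $\mathcal G^{(\oplus d)}$ acts on $\mathcal W$ by the Leibniz rule.

Let $C=Y\times_XY$. The normal variety $C^{(d)}$ maps finitely onto $Y^{(d)}\times_{X^{(d)}}Y^{(d)}$, and isomorphically over $X^{(d)}_\circ$. It is therefore the normalization of this fibre product. Write $q_1,q_2:C^{(d)}\to Y^{(d)}$ and $r:C^{(d)}\to X^{(d)}$ for the projections. The convolution algebra and its action on $\mathcal W$ are
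$$\tilde{\mathcal G}=r_*\mathcal Hom(q_2^*\mathcal V,q_1^*\mathcal V),\qquad\kappa\cdot v={\rm Tr}_{q_1}\big(\kappa(q_2^*v)\big).\tag{2.1.1}$$
Over $X^{(d)}_\circ$ the trace is a sum over sheets, and (2.1.1) is the product of a matrix and a vector. Thus $\tilde{\mathcal G}=\mathcal End\,\mathcal W$ over this open set. In particular the action is faithful, and the product in $\tilde{\mathcal G}$ is composition of operators.

The following statement comprises Theorem 3.5 and Proposition 3.6 of [GKV].

**(2.2) Theorem.** *(a) There is a unique homomorphism of sheaves of Lie algebras $\tau:\mathcal G^{(\oplus d)}\to\tilde{\mathcal G}$ compatible with the actions on $\mathcal W$.*

*(b) For every open $U\subset X$, the map $g\mapsto\tau(g,\dots,g)$ induces a surjection of associative algebras*
$$\mathcal U\big(\Gamma(U,\mathcal G)\big)\longrightarrow\Gamma(U^{(d)},\tilde{\mathcal G}).$$

Here $\mathcal U$ is the enveloping algebra. (If $X$ is a point, the fibre product is already normal and its convolution algebra is ${\rm End}\,S^d\mathcal M$. The theorem is then the irreducibility of $S^d\mathcal M$ under $\mathfrak{gl}(\mathcal M)$.)

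We deduce the theorem in (2.4) from the next proposition.

**(2.3) Proposition.** *There is a canonical isomorphism of sheaves of algebras $\tilde{\mathcal G}=\mathcal G^{(\otimes d)}$. It takes (2.1.1) to the factorwise action on $\mathcal M^{(\otimes d)}$.*

*Proof.* Let $c_1,c_2:C\to Y$ and $\rho:C\to X$ be the projections, and put $\mathcal K=\mathcal Hom(c_2^*\mathcal L,c_1^*\mathcal L)$. For $d=1$ the claim is $\rho_*\mathcal K=\mathcal G$. Étale locally $Y$ splits into sheets, and this is the equality $\bigoplus\mathcal Hom(\mathcal L_j,\mathcal L_i)=\mathcal End(\bigoplus\mathcal L_i)$.

For general $d$, the line bundle $\mathcal Hom(q_2^*\mathcal V,q_1^*\mathcal V)$ pulls back to $\mathcal K^{\boxtimes d}$ on $C^d$. It is the sheaf of $S_d$-invariant sections of this pullback. Pushing forward along $C^d\to X^d\to X^{(d)}$ gives
$$\tilde{\mathcal G}=\big(\pi_*(\rho_*\mathcal K)^{\boxtimes d}\big)^{S_d}=\mathcal G^{(\otimes d)}.$$

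Sections of $\mathcal W$ are determined by their pullbacks to $X^d_\circ$, so we may compare the two actions there. After this pullback, the correspondence $Y^{(d)}\leftarrow C^{(d)}\to Y^{(d)}$ becomes the $d$-th Cartesian power of $Y\leftarrow C\to Y$. The sum over sheets then factors, and
$$(\kappa_1\boxtimes\dots\boxtimes\kappa_d)\cdot(v_1\boxtimes\dots\boxtimes v_d)=(\kappa_1\cdot v_1)\boxtimes\dots\boxtimes(\kappa_d\cdot v_d).$$
So the actions agree. They are faithful, hence the products agree as well. ∎

**(2.4) Proof of Theorem 2.2.** (a) The map
$$\bigoplus_k{\rm pr}_k^*\mathcal G\to\mathcal G^{\boxtimes d},\qquad(g_1,\dots,g_d)\mapsto\sum_kg_k^{(k)},$$
is $S_d$-equivariant. It preserves brackets because different tensor factors commute. Taking invariants and using (2.3) gives $\tau$. The sum acts by the Leibniz rule, as required, and uniqueness follows from faithfulness.

(b) Put $B=\Gamma(U,\mathcal G)$. The Künneth formula gives $\Gamma(U^d,\mathcal G^{\boxtimes d})=B^{\otimes d}$. This holds for non-affine $U$ too: sections are computed as a kernel from a finite affine cover, and tensor product over $\mathbf C$ is exact. By (2.3),
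$$\Gamma(U^{(d)},\tilde{\mathcal G})=TS^dB,\tag{2.4.1}$$
and $g$ maps to the element $\tau(g)$ of (1.1). Lemma 1.2 finishes the proof. ∎

**(2.5) The split covering of an elliptic curve.** Let $E\to S$ be an elliptic curve over a noetherian scheme. Take $X=E$, $Y=E\times[n]$ and $\mathcal L=\mathcal O$, with all powers formed over $S$.

Let $\mathbf M$ be the set of $n\times n$ matrices $A=(a_{ij})$ of non-negative integers with sum $d$. Then $C^{(d)}$ is the disjoint union of the schemes $E^{(A)}=\prod E^{(a_{ij})}$, so
$$\tilde{\mathcal G}=\bigoplus_{A\in\mathbf M}\mathcal E_A,\tag{2.5.1}$$
where $\mathcal E_A$ is the direct image of $\mathcal O_{E^{(A)}}$ on $E^{(d)}$. As $E$ is a smooth relative curve, the maps $E^d\to E^{(A)}\to E^{(d)}$ are finite, flat and surjective. In particular each $\mathcal E_A$ is a vector bundle.

The open set $\Omega=E^d_\circ$ is the complement of a Cartier divisor, so sections of vector bundles are determined on it. Hence the proof of (2.3) applies over $S$ without change. Over $\Omega$, the sheets of $Y^{(d)}$ are indexed by words $w\in[n]^d$. The sheets of $E^{(A)}$ are indexed by the pairs $(w,w')$ *of type $A$*, meaning that $a_{ij}=\#\{k:w_k=i,\ w'_k=j\}$. The action reads
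$$(\kappa\cdot v)(w)=\sum_{w'}\kappa(w,w')\,v(w').\tag{2.5.2}$$

Call $A$ *elementary* if it has at most one non-zero entry off the diagonal, in a position $(i,i\pm1)$.

**(2.5.3) Corollary.** *The $\mathcal E_A$ with $A$ elementary generate the sheaf of algebras $\tilde{\mathcal G}$.*

*Proof.* Let $U={\rm Spec}\,R\subset E$ be an open set lying over an open set ${\rm Spec}\,\Bbbk\subset S$. The corresponding sets $U^{(d)}$ cover $E^{(d)}$. By (2.3), $\Gamma(U^{(d)},\tilde{\mathcal G})=TS^d{\rm Mat}_n(R)$. The summand indexed by $A$ consists of the tensors in which each $e_{ij}$ occurs $a_{ij}$ times. For $|i-j|\le1$, only elementary $A$ occur in $TS^dB_{ij}$. Apply Lemma 1.3. ∎

## 3. Elliptic cohomology of the Steinberg variety.

**(3.1) The formalism.** Keep the setting of (2.5). Let $G=U(d)$, with diagonal torus $T$. As in [GKV], we work with any equivariant elliptic cohomology theory attached to $E$; its existence is not at issue here. For complex curves, see [Gr] and [Ga]. We use the following general properties.

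**(3.1.1)** ${\rm Ell}^*_G$ and ${\rm Ell}^*_T$ are multiplicative cohomology theories with values in coherent sheaves on $E^{(d)}$ and $E^d$. One has $\pi^*{\rm Ell}_G^*={\rm Ell}^*_T$, compatibly with the structures below.

**(3.1.2)** For a block subgroup $L=\prod U(a_i)$ of $G$, the odd cohomology of $G/L$ vanishes, and ${\rm Spec}\,{\rm Ell}^0_G(G/L)=\prod E^{(a_i)}$. Restriction to a $T$-fixed point gives the map from $E^d$ that groups the coordinates into the corresponding blocks. For a closed subgroup $T'\subset T$, the sheaves ${\rm Ell}_T^*(T/T')$ are supported on ${\rm Hom}(\widehat{T'},E)\subset E^d$.

**(3.1.3)** An equivariant complex vector bundle $V$ on $M$ has a Thom sheaf $\Theta(V)$. It is an invertible ${\rm Ell}^0(M)$-module, and ${\rm Ell}^*(V,V\setminus M)={\rm Ell}^*(M)\otimes\Theta(V)$. Restriction to the zero section gives the *Euler map* $\Theta(V)\to{\rm Ell}^0(M)$. Thom sheaves and Euler maps commute with pullback and are multiplicative in exact sequences. For a non-trivial character $\chi$ of $T$, the Euler map is the inclusion of the ideal of $\ker(\chi:E^d\to E)$.

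**(3.1.4)** A proper equivariant holomorphic map $\phi:M\to M'$ has an ${\rm Ell}^0(M')$-linear Gysin map $\phi_*:\Theta(\phi^*TM'-TM)\to{\rm Ell}^0(M')$. These maps are compatible with composition. For a closed embedding, $\phi_*$ is the Thom isomorphism followed by forgetting supports.

**(3.2) The Steinberg variety.** Let $F$ be the variety of flags $0=D_0\subseteq\dots\subseteq D_n=\mathbf C^d$, and put $N=T^*F$. The $T$-fixed flags are indexed by words $w\in[n]^d$, where the $k$-th basis vector first appears in $D_{w_k}$. The $GL_d(\mathbf C)$-orbits $O_A$ in $F\times F$ are indexed by $A\in\mathbf M$, and the fixed points in $O_A$ are the pairs of type $A$. Let $Z_A\subset N\times N$ be the conormal bundle of $O_A$. The Steinberg variety is the closed set $Z=\bigsqcup Z_A$.

Put $\Lambda=\Theta(T^*F)$. This is an invertible module over ${\rm Ell}^0_G(N)={\rm Ell}^0_G(F)=\mathcal W$. Let $\Lambda_1,\Lambda_2$ be its pullbacks under the projections $p_1,p_2:N\times N\to N$. If $Z'$ is a closed invariant subvariety of an invariant open set $N'\subset N\times N$, put
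$$\Xi(Z')={\rm Ell}^0_G(N',N'\setminus Z')\otimes\Lambda_1^{-1}\otimes\Lambda_2^{-1}.$$
By excision this does not depend on $N'$.

The sheaf $\Xi(Z)$ on $E^{(d)}$ is the convolution algebra denoted $\pi_{Z*}\Xi_Z$ in [GKV]. By construction it acts on $\Lambda^{-1}$. We need the formula for this action only when $\kappa$ comes from $\Xi(Z')$ for a smooth closed $Z'\subset Z$. It is then
$$\kappa\cdot v=p_{1*}(\kappa\,p_2^*v),\tag{3.2.1}$$
with $p_1,p_2$ restricted to $Z'$. The twists match because $\Theta(TN)=\Lambda^2$. We let kernels act from the second factor to the first, as in Section 2. Exchanging the factors gives the opposite convention.

The next statement is Theorem 4.3 of [GKV].

**(3.3) Theorem.** *The sheaves of algebras $\tilde{\mathcal G}$ and $\Xi(Z)$ are isomorphic.*

The proof is given in (3.6), after two lemmas.

**(3.4) Lemma.** *We have $\Xi(Z_A)=\mathcal E_A$. The sheaf $\Xi(Z)$ has a filtration whose quotients are the $\mathcal E_A$, each occurring once.*

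*Proof.* The stabilizer of a point of $O_A$ has Levi factor $\prod GL_{a_{ij}}$. So $Z_A$ retracts equivariantly onto $G/\prod U(a_{ij})$. Hence ${\rm Ell}^0_G(Z_A)=\mathcal E_A$, and the odd cohomology vanishes.

Let $V$ be a bundle on $Z_A$ whose weights at a fixed point are roots. By (3.1.3), the pullback of its Euler map to $E^d$ is the inclusion of a product of ideals of diagonals $x_k=x_l$, one for each weight. Since $E^d\to E^{(A)}$ is faithfully flat, the Euler map identifies $\Theta(V)$ with an ideal on $E^{(A)}$. This ideal depends only on the weights up to sign. (We make the identification $\Theta(TN)=\Lambda^2$ in the same way.)

As $Z_A$ is Lagrangian, its normal bundle is dual to its tangent bundle. The weights of the latter are the tangent and conormal weights of $O_A$. Up to sign, these are the weights of $T(F\times F)$. So the Thom sheaf of the normal bundle is $\Lambda_1\otimes\Lambda_2$, and the Thom isomorphism gives $\Xi(Z_A)=\mathcal E_A$.

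List the orbits $O_{A_1},O_{A_2},\dots$ by non-decreasing dimension. Then $Z_k=Z_{A_1}\cup\dots\cup Z_{A_k}$ is closed. Consider the long exact sequences of cohomology with supports in $Z_{k-1}$, $Z_k$ and $Z_{A_k}$. By induction on $k$, all their odd terms vanish. Twisting by $\Lambda_1^{-1}\otimes\Lambda_2^{-1}$ gives exact sequences
$$0\to\Xi(Z_{k-1})\to\Xi(Z_k)\to\mathcal E_{A_k}\to0.\qquad∎$$

Over $E^{(d)}_\circ$ the Euler map of $T^*F$ is invertible. We use it to identify $\Lambda^{-1}$ with $\mathcal W$ there.

**(3.5) Lemma.** *Let $A$ be elementary. Then $Z_A$ is closed. Over $E^{(d)}_\circ$, the sheaf $\Xi(Z_A)=\mathcal E_A$ acts on $\mathcal W$ in the same way as the summand $\mathcal E_A$ of $\tilde{\mathcal G}$.*

*Proof.* The orbit $O_A$ consists of the pairs of flags of two given types that agree at all steps but at most one, where one subspace contains the other. This is a closed condition.

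To compare the actions, pull back to $\Omega$ and work with ${\rm Ell}_T$. Let $M$ be $N$ or $Z_A$. Its fixed points lie in the zero section and are those listed in (3.2). The stabilizer of any other point lies in the kernel of a root. Indeed, a subgroup of $T$ on which no root is trivial fixes only coordinate flags, and fixes no non-zero covector at such a flag. By (3.1.2) and induction on cells, ${\rm Ell}^*_T(M\setminus M^T)$ vanishes on $\Omega$.

Write $i_m$ for the inclusion of a fixed point $m$, and consider over $\Omega$ the maps
$$\bigoplus_{m\in M^T}\Theta(T_mM)\xrightarrow{\ \sum i_{m*}\ }{\rm Ell}_T^0(M)\xrightarrow{\ (i_m^*)\ }\bigoplus_{m\in M^T}\mathcal O_\Omega.$$
The first is an isomorphism by the long exact sequence. The composite is the direct sum of the Euler maps, so it is an isomorphism too. Thus classes on $M$ are functions on $M^T$. By (3.1.2), this agrees with the description by sheets in (2.5).

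Trivialize all the Thom sheaves involved by their Euler maps. Since Euler maps are multiplicative, this is consistent with the identifications in (3.4). Now $i_{m*}(1)$ is the delta function $\delta_m$. From $p_1\circ i_{(w,w')}=i_w$ and (3.1.4) we get
$$p_{1*}\delta_{(w,w')}=\delta_w.$$
Also $(p_2^*v)(w,w')=v(w')$. So (3.2.1) becomes (2.5.2). ∎

**(3.6) Proof of Theorem 3.3.** By (3.4) and (2.5.1), $\Xi(Z)$ and $\tilde{\mathcal G}$ are vector bundles of the same rank with isomorphic determinants.

Let $j:E^{(d)}_\circ\to E^{(d)}$ be the inclusion. The action on $\Lambda^{-1}$ gives an algebra homomorphism
$$\Psi:\Xi(Z)\longrightarrow j_*\mathcal End(j^*\mathcal W)=j_*j^*\tilde{\mathcal G}.$$
By (3.5), its image contains every $\mathcal E_A$ with $A$ elementary. By (2.5.3), it contains $\tilde{\mathcal G}$.

In particular $j^*\Psi$ is a surjection between vector bundles of equal rank, hence an isomorphism. Sections of $\Xi(Z)$ are determined on $E^{(d)}_\circ$, so $\Psi$ is injective. Its inverse therefore restricts to an algebra embedding
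$$\Phi:\tilde{\mathcal G}\hookrightarrow\Xi(Z),$$
which is an isomorphism over $E^{(d)}_\circ$.

The determinant of $\Phi$ is a section of a trivial line bundle, so we may view it as a global function on $E^{(d)}$. Every such function comes from $S$, since this is true on $E^d$. Ours is invertible on $E^{(d)}_\circ$, which meets every fibre over $S$. Hence it is invertible everywhere, and $\Phi$ is an isomorphism. ∎

## 4. The image of a classical elliptic algebra.

**(4.1) Automorphy conditions.** Let $E$ be a complex elliptic curve, and let $n_E$ be multiplication by $n$, with kernel $E_n$. Fix a finite set $P\subset E$, and an indecomposable bundle $V$ of rank $n$ and degree $c$ prime to $n$. The classical elliptic algebra is
$$\mathbf{el}_{n,c}=\Gamma(E\setminus P,\mathcal End\,V).$$
Put $U=n_E^{-1}(E\setminus P)$ and $B={\rm Mat}_n(\mathcal O(U))$.

By Atiyah [A], $\mathcal End\,V$ is the direct sum of the $n^2$ line bundles of order dividing $n$. Its pullback under $n_E$ is thus a trivial vector bundle. The algebra of global sections of this pullback maps isomorphically to each fibre, so $n_E^*\mathcal End\,V\simeq{\rm Mat}_n(\mathcal O_E)$. Descent gives an action of $E_n$ on $B$ by algebra automorphisms, with
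$$(\alpha b)(x)=J_\alpha^{-1}\,b(x+\alpha)\,J_\alpha,\qquad B^{E_n}=\mathbf{el}_{n,c}.$$
The constant matrices $J_\alpha$ are the Heisenberg matrices of [GKV]. Their form plays no role here.

By Theorem 3.3 and (2.4.1),
$$H:=\Gamma(U^{(d)},\Xi(Z))=TS^dB,$$
and Theorem 2.2 gives a surjection $\tau:\mathcal U(B)\to H$.

The group $E_n^d$ acts on $B^{\otimes d}$, and its diagonal subgroup preserves $H$. Let $H^{E_n}$ be the invariants of the diagonal subgroup. Let $H^{\rm aut}\subset H^{E_n}$ consist of the elements fixed by all of $E_n^d$. These are the sections that satisfy the automorphy condition in each variable.

**(4.2) Theorem.** *(a) The map $\tau$ restricts to a surjection $\mathcal U(\mathbf{el}_{n,c})\to H^{\rm aut}$.*

*(b) It also restricts to a surjection $\mathcal U(B)^{E_n}\to H^{E_n}$.*

*(c) If $n=1$ or $d=1$, then $H^{\rm aut}=H^{E_n}$. If $n,d\ge2$ and $P\neq\emptyset$, then $H^{\rm aut}\neq H^{E_n}$.*

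*Proof.* (a) We have $(B^{\otimes d})^{E_n^d}=(B^{E_n})^{\otimes d}$, so $H^{\rm aut}=TS^d(B^{E_n})$. Apply Lemma 1.2 to the associative algebra $B^{E_n}$.

(b) The surjection $\tau$ is equivariant. Average over $E_n$.

(c) The first assertion is clear. In the second case $U$ is affine, and $E_n$ acts non-trivially on $\mathcal O(U)$. So there are a character $\chi\ne1$ of $E_n$ and a non-zero $f\in\mathcal O(U)$ with $f(x+\alpha)=\chi(\alpha)f(x)$. Consider the scalar section
$$h=\big(f(x_1)+\dots+f(x_d)\big)^n\cdot1\in H.$$
It lies in $H^{E_n}$ because $\chi^n=1$. Since $f$ is not constant, the functions $f(x_k)$ are algebraically independent. Translating only $x_1$ by $\alpha$ multiplies the coefficient of $f(x_1)f(x_2)^{n-1}$ by $\chi(\alpha)$. Hence $h\notin H^{\rm aut}$. ∎

**(4.3) Remark.** Theorem 5.13 of [GKV] asserts that $\mathcal U(\mathbf{el}_{n,c})$ maps onto $H^{E_n}$. Parts (a) and (c) disprove this. Part (a) repairs the statement by shrinking the target, and part (b) repairs it by enlarging the source.

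The formulas for the action in [GKV, (5.11)–(5.12)] appear to contain misprints. We have read them as the diagonal action, which is the only one making $\tau:\mathcal U(B)\to H$ equivariant. The counterexample does not depend on this reading: $h$ is fixed by any lift of the simultaneous translations that fixes $1$.

In fact, for $n,d\ge2$ and $P\ne\emptyset$, no action of $E_n$ by algebra automorphisms has $H^{\rm aut}$ as its invariants. The centre of $H$ is $\mathcal O(U^{(d)})$, because $H$ is generically a full matrix algebra. The subalgebra $H^{\rm aut}$ meets this centre in $\mathcal O((E\setminus P)^{(d)})$. The resulting extension of fraction fields has degree $n^{2d}$, whereas taking invariants of a group of order $n^2$ gives degree at most $n^2$.
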